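\documentclass[pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\avg}[1]{\langle{#1}\rangle}
\newcommand{\cS}{{\cal S}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cN}{{\cal N}}
\newcommand{\ig}{{i\gamma}}
\newcommand{\jg}{{j\gamma}}
\begin{document}

\title{Hard constraints and condensation of the weights in ensembles of weighted multiplex networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The correlations between weights and overlap in a multiplex network are measured by its multidegrees, multistrengths and inverse multi participation ratios. Canonical null models reproduce these quantities only on average. Here we treat the ensembles in which they are fixed exactly at every node. Under explicit regularity conditions, which allow sparse, scale-free and dense networks, we prove a formula for the entropy and give a polynomial time algorithm whose output satisfies all the constraints. We find two phases. In the fluid phase the entropy is determined up to a constant per node. Above a critical inverse participation ratio the weights condense on a matching of the nodes. In this phase the canonical ensemble does not exist unless the weights are cut off, and with the usual cutoff it misses the condensate. For dense networks of $N$ nodes with inverse participation ratio $Y\propto k^{-\xi}$, $0<\xi<1$, it overestimates the entropy by an explicit term of order $N^{2-\xi/2}$. As a consequence, the covariance formula proposed for the relative entropy of the two ensembles holds in the fluid phase and fails in the condensed phase of dense networks.
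\end{abstract}
\maketitle

\section{Introduction}

Many social, technological and biological systems are multiplex networks, in which the same nodes interact in several layers \cite{PhysReport,Kivela}. The links are often weighted, and their weights can depend on how they overlap across the layers \cite{PLoS}. This dependence is described by the multilinks \cite{Bianconi}, which record the layers in which two nodes are connected. For every type of multilink a node has a multidegree $k$ and, in each layer, a multistrength $s$ and an inverse multi participation ratio $Y$. The last quantity measures how unevenly the strength is shared among the links. In real networks it often decays as $k^{-\xi}$ with $\xi<1$ \cite{Almaas,PLoS}.

Menichetti, Remondini and Bianconi \cite{MRB} constructed canonical ensembles with given expected values of $k$, $s$ and $u=Ys^2$. They treated both the multilinks and the $\nu$-multilinks, which record only the number of layers, and they obtained the Shannon entropy and a sampling method. Their framework leaves two problems open. First, the constraints fluctuate from sample to sample, and with an extensive number of constraints the canonical ensemble is not equivalent to the microcanonical one, where the constraints are hard \cite{AB,SMHG}. Second, it is not known which values of $Y$ the canonical ensembles are able to describe.

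Hard constraints are well understood for binary networks. Graphs with given degrees have been counted by maximum entropy methods \cite{BH}, the microcanonical entropy of binary multiplexes was studied in \cite{Bianconi}, and edge-colored graphs with given degrees are sampled in \cite{Kryven}. Squartini and Garlaschelli \cite{SG} proposed that the relative entropy of the two ensembles is given in general by the determinant of the covariance matrix of the constraints. This was proved for degree sequences in \cite{GHR}, where the question of other constraints was raised. For weighted networks, nonequivalence has been studied when the strengths alone are fixed \cite{ZG1,ZG2}. The usual models with both degrees and strengths have soft constraints \cite{ECM,Voitalov}, while the Markov chain of \cite{Scott} keeps the strengths exactly and the degrees approximately. We know of no rigorous count in which degrees, strengths, participation ratios and overlap are fixed together.

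Here we solve the microcanonical version of the ensembles of \cite{MRB} with given sequences $(k,s)$ or $(k,s,u)$, for any fixed number of layers and for regular constraints. We determine their entropy and the position of their large weights, and we show how to generate multiplexes that obey the constraints exactly.

The constraint on $Y$ produces a condensation transition. For a single vector with given sum and given sum of squares this phenomenon is known, and the condensate occupies one coordinate \cite{Chatterjee,SEM,Nam,GILM}. Condensation of link weights has also been found in a rewiring model of directed networks \cite{Angel} and for very heterogeneous strengths \cite{ZG2}. In our case there can be a condensate at every node, and each of them must be shared by the two ends of a link. We show that the condensates pair up, and we compute the entropy of the pairing.

The paper is organized in the following way. Section II defines the ensembles and the regularity conditions. Section III states the results on the entropy and on the condensate, and Section IV applies them to three examples. Section V describes the sampling algorithm, Section VI compares the hard and the soft null models, and Section VII contains the conclusions. The proofs are completed in the appendices.

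\section{Weighted multiplex networks with hard constraints}

\subsection{Definition}

Consider an undirected multiplex $\vec G$ with $N$ labelled nodes, $M$ layers and no self-loops. Every pair of nodes carries a vector $\vec a_{ij}=(a_{ij}^1,\ldots,a_{ij}^M)$ of nonnegative integer weights. We write $|\vec a|=\sum_\alpha a^\alpha$. The multilink of $\vec a$ is the vector $\vec m\in\{0,1\}^M$ that indicates its positive entries.

We divide the nonzero multilinks into {\em classes} $\ell$ in an arbitrary way. If every class is a single multilink we obtain the multilink ensembles of \cite{MRB}. If the classes are given by $\nu=\sum_\alpha m_\alpha$ we obtain the $\nu$-multilink ensembles. A {\em channel} is a pair $\gamma=(\ell,\alpha)$ such that $m_\alpha=1$ for some $\vec m\in\ell$. We put $a^\gamma=a^\alpha$ if the multilink of $\vec a$ is in $\ell$, and $a^\gamma=0$ otherwise. A {\em site} $\ig$ is a node together with a channel.

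The multidegree $k_i^\ell$ is the number of multilinks of class $\ell$ at node $i$. The weighted properties of a site are
\begin{equation}
s_\ig=\sum_{j\ne i}a_{ij}^\gamma,\qquad u_\ig=\sum_{j\ne i}(a_{ij}^\gamma)^2,\qquad Y_\ig=u_\ig/s_\ig^2 .
\end{equation}
We constrain all the $k_i^\ell$, all the $s_\ig$, and the $u_\ig$ of any chosen set of channels, which may be empty. Let $d$ be the number of constraints per node. They form a vector ${\bf F}_i(\vec G)=\sum_{j\neq i}{\bf f}(\vec a_{ij})$, where ${\bf f}(\vec a)\in\mathbb Z^d$ is the contribution of one pair. We denote the prescribed value of ${\bf F}_i$ by ${\bf C}_i$.

Since $a^2$ and $a$ have the same parity, ${\bf f}(\vec a)$ lies in the lattice $\mathbb L\subseteq\mathbb Z^d$ of the vectors with $u_\gamma\equiv s_\gamma$ modulo 2 for every constrained $u_\gamma$. Every pair contributes to two nodes. Therefore the constraints can be realized only if
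\begin{equation}
{\bf C}_i\in\mathbb L\quad\mbox{for all }i,\qquad \sum_i{\bf C}_i\in2\mathbb L .
\label{parity}
\end{equation}
We assume these parity conditions throughout.

\subsection{Canonical and microcanonical ensembles}

The microcanonical ensemble is the uniform distribution on the $\cN$ multiplexes with ${\bf F}_i={\bf C}_i$ for all $i$. Its entropy is $\Sigma=\log\cN$. The canonical ensemble of \cite{MRB} depends on Lagrangian multipliers $\bm\theta_i=(\omega_i^\ell,\lambda_\ig,z_\ig)$ conjugate to $(k_i^\ell,s_\ig,u_\ig)$, where $z_\ig=0$ if $u_\ig$ is free. It is given by
\begin{equation}
P(\vec G)=\prod_{i<j}\pi_{ij}(\vec a_{ij}),\qquad
\pi_{ij}(\vec a)=\frac{e^{-(\bm\theta_i+\bm\theta_j)\cdot{\bf f}(\vec a)}}{{\cal Z}_{ij}} .
\label{can}
\end{equation}
We denote its averages by $\avg{\cdot}$. The weights are unbounded here, and the cutoff used in \cite{MRB} is discussed in Section VI.

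Every multiplex that satisfies the hard constraints has the same probability $e^{-\cS}$, with
\begin{equation}
\cS=\sum_{i<j}\log{\cal Z}_{ij}+\sum_i\bm\theta_i\cdot{\bf C}_i .
\end{equation}
This gives the familiar relation \cite{AB,Bianconi}
\begin{equation}
\Sigma=\cS-\Omega,\qquad \Omega=-\log P({\bf F}_i={\bf C}_i\mbox{ for all }i),
\label{gap}
\end{equation}
where $\Omega$ is the relative entropy of the microcanonical ensemble with respect to $P$.

The natural multipliers are those that minimize the convex function $\cS$ in the region $z_\ig\ge0$. The conditions for a minimum are
\begin{equation}
\avg{k_i^\ell}=k_i^\ell,\qquad\avg{s_\ig}=s_\ig,\qquad u_\ig-\avg{u_\ig}\ge0,\qquad z_\ig\,(u_\ig-\avg{u_\ig})=0 ,
\label{kkt}
\end{equation}
and they imply that $\cS$ is the Shannon entropy of $P$. A site with $z_\ig=0$ can thus have a positive {\em excess} $u_\ig-\avg{u_\ig}$, which $P$ does not account for.

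\subsection{Regular constraints}

We fix $M$ and a constant $B\ge1$. The letters $K$ and $c$ denote large and small positive constants that may change from line to line. They depend only on $M$ and $B$, as do the constants in $O(\cdot)$. We take $\eta>0$ sufficiently small in terms of $M$ and $B$, and then $N$ sufficiently large. We call the constraints {\em regular} if there are multipliers and a set $\cC$ of {\em condensed} sites with the following properties.

\begin{itemize}
\item[(R1)] There are numbers $0<x_i\le1$ with $|\omega_i^\ell+\log x_i|\le B$ for all $\ell$. With $X=\sum_jx_j$, $\kappa_i=x_iX$ and $\bar\kappa=X^2/N$, we have $\kappa_i\ge\bar\kappa/B$ and $\bar\kappa\ge(\log N)^4$.

\item[(R2)] At every site $|\lambda_\ig|\le B$, $0\le z_\ig\le B$ and $\max(\lambda_\ig,z_\ig)\ge1/B$.

\item[(R3)] At the condensed sites $u_\ig$ is constrained and $z_\ig=0$. If ${\bf e}_\gamma$ is the unit vector of the coordinate $u_\gamma$, then
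\begin{equation}
{\bf C}_i=\avg{{\bf F}_i}+\bm\delta_i+\sum_{\gamma:\,\ig\in\cC}w_\ig^2\,{\bf e}_\gamma,\qquad
\|\bm\delta_i\|\le\eta\kappa_i,\qquad \kappa_i^{1/3}\le w_\ig\le\eta\kappa_i .
\end{equation}

\item[(R4)] Let $W$ be the largest $w_\ig$, with $W=0$ if $\cC$ is empty. In each channel the condensed sites can be divided into at most $W$ groups of at least $12d$ sites, such that within a group the values $w_\ig^2$ differ by at most a factor of two.
\end{itemize}

Under (R1) and (R2) the expected multidegrees and multistrengths of node $i$ are of order $\kappa_i$. The average degree can be anywhere between $(\log N)^4$ and a fraction of $N$, and the hubs can reach the structural cutoff $\sqrt{N\bar\kappa}$. The mean weights are bounded, but they can depend on the node, on the layer and on the overlap. Condition (R4) guarantees that a condensed site has partners with a comparable excess.

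Given a solution of Eq.~(\ref{kkt}), we declare a site condensed when its excess is at least $\kappa_i^{2/3}$, we take $w_\ig^2$ equal to this excess, and we put the smaller excesses in $\bm\delta_i$. The vectors $\bm\delta_i$ also allow multipliers that solve Eq.~(\ref{kkt}) only approximately. We speak of the {\em fluid phase} when $\cC$ is empty.

\section{Microcanonical weighted multiplex ensembles}

\subsection{Entropy}

In every channel we sort the condensed sites into {\em bins} according to the integer part of $w_\ig$. Let $n_\ig$ be the size of the bin of $\ig$, and let $y_\ig=x_i\sqrt{n_\ig}$. Our main result is that all regular constraints satisfying Eq.~(\ref{parity}) can be realized, and that
\begin{equation}
\Sigma=\cS-\Omega_0+O(R),\qquad
\Omega_0=\frac d2\sum_i\log\kappa_i+\sum_{\ig\in\cC}\lambda_\ig w_\ig-\sum_{\ig\in\cC}\log y_\ig ,
\label{main}
\end{equation}
where
\begin{equation}
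R=N+W^2+\sum_i\frac{\|\bm\delta_i\|^2}{\kappa_i}+\sum_{\ig\in\cC}\left(\frac{w_\ig^2}{\kappa_i}+\frac{\kappa_i}{w_\ig^2}\right).
\label{R}
\end{equation}
The first term of $\Omega_0$ is the cost of suppressing the fluctuations of the constraints. The second is the cost of the large weights, and the third comes from the choice of the links that carry them. The error is $O(N)$ whenever $\|\bm\delta_i\|=O(\sqrt{\kappa_i})$ and every $w_\ig^2$ is of order $\kappa_i$. The upper bound on $\Sigma$ is proved in Appendix A and the lower bound in Appendix B.

\subsection{Structure of the condensate}

We call a link {\em dominant} at a condensed site $\ig$ if $a_{ij}^\gamma>w_\ig/2$. Two condensed sites $\ig$ and $\jg$ are {\em paired} if the link $(i,j)$ is the only dominant link at each of them. In the microcanonical ensemble, with probability at least $1-e^{-R}$,
\begin{equation}
\sum_{\ig\in\cC}\Big|\max_ja_{ij}^\gamma-w_\ig\Big|\le KR,\qquad
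\sum_{\ig\in\cC\ {\rm not\ paired}}w_\ig\le KR .
\label{loc}
\end{equation}
When $R\ll\sum_\cC w_\ig$, as in the condensed examples below, almost all the condensate therefore lies on a matching in each channel. The matching joins nodes with nearly equal excess.

We can also ask whether the dominant links of different layers coincide. Let $N_2$ be the number of pairs of nodes that are paired in more than one channel, and let $y_{\min}$ be the smallest $y_\ig$. If $y_{\min}>1$, then on the same event
\begin{equation}
N_2\le KR/\log y_{\min}.
\label{shared}
\end{equation}
Equations (\ref{loc}) and (\ref{shared}) are proved in Appendix C.

\section{Examples of fluid and condensed multiplex ensembles}

\subsection{Multiplex ensembles with given multidegree and multistrength sequences}

Suppose that a canonical ensemble satisfying (R1) and (R2) reproduces all the constraints on average. Then $\cC$ is empty, $\bm\delta_i={\bf 0}$, and
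\begin{equation}
\Sigma=\cS-\frac d2\sum_i\log\kappa_i+O(N).
\label{fluid}
\end{equation}
For given multidegrees and multistrengths $d=2^M-1+M2^{M-1}$, and for their $\nu$-multilink versions $d=M(M+1)$. If all the $u_\ig$ are fixed as well, $d$ increases by $M2^{M-1}$ and by $M^2$, respectively.

\subsection{Homogeneous multiplex ensembles with given inverse multi participation ratios}

Let the classes be the single multilinks, and let all the nodes have the same constraints $k^{\vec m}$, $s_\gamma$ and $Y_\gamma$, with $\gamma=(\vec m,\alpha)$. We take all the $k^{\vec m}$ of the same order $k\ge(\log N)^4$, with $\sum_{\vec m\neq\vec 0}k^{\vec m}/N$ bounded away from 1. We take the ratios $s_\gamma/k^{\vec m}$ bounded and bounded away from 1.

For $z=0$ the weights of a multilink are geometric, with $e^{-2\lambda_\gamma}=1-k^{\vec m}/s_\gamma$. Their second moment gives $\avg{u_\gamma}=2s_\gamma^2/k^{\vec m}-s_\gamma$. The excess is therefore positive above the critical value
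\begin{equation}
Y_\gamma^\star=\frac2{k^{\vec m}}-\frac1{s_\gamma}.
\end{equation}
This is the discrete analogue of the threshold for a single vector \cite{Chatterjee,SEM}.

Suppose that in every channel $Y_\gamma-Y_\gamma^\star$ is positive and of order $1/k$. The constraints are then regular, with $x_i=\sqrt{k/N}$, $w_\ig=s_\gamma\sqrt{Y_\gamma-Y_\gamma^\star}$, $y_\ig=\sqrt k$ and $R=O(N)$. Equation (\ref{main}) becomes
\begin{equation}
\Omega=\frac N2\sum_\gamma s_\gamma\sqrt{Y_\gamma-Y_\gamma^\star}\,\log\frac{s_\gamma}{s_\gamma-k^{\vec m}}
+\frac N2\left(2^M-1+M2^{M-1}\right)\log k+O(N).
\label{hom}
\end{equation}
The relative entropy is now of order $N\sqrt k$, instead of $N\log k$. By Eq.~(\ref{loc}) all but $O(N/\sqrt k)$ sites are paired, and by Eq.~(\ref{shared}) we have $N_2=O(N/\log k)$. Even among the links that overlap, a typical node thus has different dominant partners in different layers. If a dataset with these constraints shows the same partners, it contains a correlation that the constraints do not explain.

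\subsection{Multiplex ensembles with a power-law inverse multi participation ratio}

Take multidegrees and multistrengths whose canonical ensemble satisfies (R1) and (R2). In some of the channels prescribe $Y_\ig$ of order $\kappa_i^{-\xi_\gamma}$, with $0<\xi_\gamma<1$, and assume (R4). Since $\avg{u_\ig}=O(\kappa_i)$, all the sites of these channels are condensed, and $w_\ig=[1+o(1)]s_\ig\sqrt{Y_\ig}$ is of order $\kappa_i^{1-\xi_\gamma/2}$.

Let $\xi$ be the smallest exponent. From $\kappa_{\max}^2\le X^2=\sum_i\kappa_i$ we get $W^2\le K\sum_i\kappa_i^{1-\xi}$, and hence $R\le K\sum_i\kappa_i^{1-\xi}$. The logarithmic terms of $\Omega_0$ are $O(N\log N)$, while $w_\ig\ge c(\log N)^2$. It follows that
\begin{equation}
\Omega=[1+o(1)]\sum_{\ig\in\cC}\lambda_\ig\,s_\ig\sqrt{Y_\ig}.
\label{power}
\end{equation}
For dense multiplexes this is of order $N^{2-\xi/2}$. No additional multipliers have to be fitted, because the $\lambda_\ig$ are those of the ensemble with given $k$ and $s$.

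\section{Sampling multiplex networks with hard constraints}

To satisfy the constraints exactly we leave some pairs undecided between two weight vectors. For every channel $\gamma=(\ell,\alpha)$ choose $\vec m\in\ell$ with $m_\alpha=1$, and let $\vec v_\gamma(n)$ be this vector with the entry $\alpha$ replaced by $n$. We define $d$ couples of {\em switch states} $(\vec v_r^{\,-},\vec v_r^{\,+})$:
\begin{itemize}
\item $(\vec0,\vec m)$, for one multilink $\vec m$ of each class;
\item $(\vec v_\gamma(1),\vec v_\gamma(2))$, for each channel;
\item $(\vec v_\gamma(2),\vec v_\gamma(3))$, for each channel in which $u$ is constrained.
\end{itemize}
The last two couples change only $(s_\gamma,u_\gamma)$, by $(1,3)$ and $(1,5)$. The first changes one multidegree by 1. Hence the differences ${\bf b}_r={\bf f}(\vec v_r^{\,+})-{\bf f}(\vec v_r^{\,-})$ form a basis of $\mathbb L$.

By (R1) and (R2) we have $1\le{\cal Z}_{ij}\le K$, and every switch state has probability at least $cx_ix_j$. For a small constant $\rho\le 1/(2d)$ we can therefore draw from $\pi_{ij}$ in two stages. In the first stage the pair becomes a {\em switch of type $r$} with probability $\rho x_ix_j$, for each $r$. Otherwise it is {\em frozen} at a vector drawn from the remaining part of $\pi_{ij}$. We call the outcome of this stage the {\em skeleton}. In the second stage a fair sign $\sigma_{ij}=\pm1$ selects the state $\vec v_r^{\,\pm}$ of each switch. This is the Bernoulli part decomposition used for local limit theorems \cite{DM}.

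Suppose that all the pairs except the switches have been assigned. Let $\bar{\bf F}_i$ be the average of ${\bf F}_i$ over fair signs, and define $g_i^r$ by ${\bf C}_i-\bar{\bf F}_i=\frac12\sum_rg_i^r{\bf b}_r$. The hard constraints split into one system for each type,
\begin{equation}
\sum_{j:\,(i,j)\ {\rm of\ type}\ r}\sigma_{ij}=g_i^r,\qquad i=1,\ldots,N.
\label{signs}
\end{equation}
We divide the nodes once and for all into two sides $\epsilon_i=\pm1$ with $|\sum_i\epsilon_ix_i|\le1$. A switch is {\em internal} if its ends are on the same side, and {\em crossing} otherwise. The algorithm has four steps.

\begin{enumerate}
\item Plant the condensate. In each bin match the sites at random, and give each matched pair the vector $\vec v_\gamma(\lfloor w_\ig\rfloor)$. A set of $O(W)$ reserved sites is joined instead in cliques of three or four nodes.
\item Draw the skeleton on all the other pairs.
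\item For each type $r$, choose the internal signs uniformly subject to $\sum_{\rm internal}\epsilon_i\sigma_{ij}=\frac12\sum_i\epsilon_ig_i^r$.
\item For each type $r$, choose the crossing signs uniformly among the solutions of Eq.~(\ref{signs}). This amounts to choosing a subgraph with given degrees in a bipartite graph.
\end{enumerate}

Appendix B specifies step 1 and gives acceptance tests for steps 2 and 3. Each draw passes its test with probability at least $1/2$ and is repeated otherwise. We prove there that step 4 then has solutions, and that the distribution $Q$ of the output satisfies
\begin{equation}
Q(\vec G)\le e^{-\cS+\Omega_0+KR}.
\label{Q}
\end{equation}
Since $Q$ is supported on the $\cN$ multiplexes that obey the constraints, this gives the lower bound in Eq.~(\ref{main}). Together with the upper bound it gives $Q(\vec G)\le e^{KR}/\cN$. Thus $Q$, although not uniform, has entropy $\Sigma-O(R)$. It also satisfies Eqs.~(\ref{loc}) and (\ref{shared}).

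Given the multipliers and the groups of (R4), the algorithm can be run in expected polynomial time. The tests are direct, except for an expansion property that fails with probability $o(1)$. We omit that test and restart if step 4 has no solution, which is decided by a maximum flow computation. Step 4 is performed with the algorithm of Jerrum, Sinclair and Vigoda \cite{JSV}, which samples subgraphs with given degrees of any bipartite graph almost uniformly in polynomial time. The output always satisfies the constraints exactly, and its distribution is within $o(1)$ of $Q$ in total variation.

\section{Comparison between the microcanonical and the canonical null models}

Let ${\bf V}$ be the canonical covariance matrix of the $dN$ constraints. When $\Omega\gg N$, the formula of Squartini and Garlaschelli (\cite{SG}; Formula 1.1 of \cite{GHR}) predicts
\begin{equation}
\Omega=[1+o(1)]\,\tfrac12\log\det(2\pi{\bf V}).
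\label{SG}
\end{equation}
The covariance of ${\bf f}$ under $\pi_{ij}$ has all its eigenvalues of order $x_ix_j$. The switches give the lower bound and Eq.~(\ref{tail}) below gives the upper bound. Moreover, for real $h_i$,
\begin{equation}
\sum_{i<j}x_ix_j(h_i+h_j)^2=\sum_ix_i(X-2x_i)h_i^2+\Big(\sum_ix_ih_i\Big)^2,
\end{equation}
which is of order $\sum_i\kappa_ih_i^2$. Hence $\log\det(2\pi{\bf V})=d\sum_i\log\kappa_i+O(N)$. For the fluid ensembles of Section IV A, Eq.~(\ref{fluid}) therefore proves Eq.~(\ref{SG}), with an additive error $O(N)$.

Now let $\cC$ be nonempty and $\bm\delta_i={\bf 0}$. We use the following elementary fact. Given $n\ge3$ numbers $e_i$, the equations $\sum_{j\ne i}q_{ij}=e_i$ have the symmetric solution
\begin{equation}
q_{ij}=\frac{e_i+e_j}{n-2}-\frac{\sum_le_l}{(n-1)(n-2)} .
\label{clique}
\end{equation}
For $n=3$ or $4$ it is nonnegative if the $e_i$ are positive and differ by at most a factor of two. Splitting the groups of (R4) into sets of three or four sites, we obtain $q_{ij}^\gamma\ge0$, supported on the condensed sites, with $\sum_jq_{ij}^\gamma=w_\ig^2$.

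Suppose that an ensemble $P'$ of the form (\ref{can}), with arbitrary real multipliers, reproduced the constraints on average. Its normalization requires $z'_\ig+z'_\jg\ge0$ for all pairs. The relative entropies of $P$ and $P'$ would satisfy
\begin{equation}
D(P\|P')+D(P'\|P)=\sum_i(\bm\theta_i'-\bm\theta_i)\cdot(\avg{{\bf F}_i}-{\bf C}_i)
=-\sum_\gamma\sum_{i<j}q_{ij}^\gamma(z'_\ig+z'_\jg)\le0 .
\end{equation}
This forces $P'=P$, which is impossible since the excess is positive. Thus no canonical ensemble with unbounded weights exists in the condensed phase.

In \cite{MRB} the weights of a channel are cut off at $\Lambda_\gamma=\sum_is_\ig$. We show in Appendix D that the resulting canonical ensemble $P_{\rm cut}$ does exist, and that its entropy and its averages obey
\begin{equation}
\cS_{\rm cut}=\cS-O(N),\qquad
\Big\langle\sum_{i<j:\ |\vec a_{ij}|>3B\log N}|\vec a_{ij}|\Big\rangle_{\rm cut}=O(N).
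\label{cut}
\end{equation}
In the examples of Sections IV B and IV C, Eq.~(\ref{loc}) shows that the same sum is at least $c\sum_\cC w_\ig\gg N$ in a typical microcanonical multiplex. The cutoff thus restores the average of $u$, but typical samples do not contain the condensate.

By Eq.~(\ref{cut}), the relative entropy of the microcanonical ensemble with respect to $P_{\rm cut}$ is $\cS_{\rm cut}-\Sigma=\Omega_0+O(R)$. In the dense case of Eq.~(\ref{hom}) it is of order $N^{3/2}$, and in that of Eq.~(\ref{power}) it is larger. Under $P_{\rm cut}$ every constraint is bounded by a power of $N$, so the right-hand side of Eq.~(\ref{SG}) is at most $KN\log N$. Equation (\ref{SG}) is therefore false for these ensembles.

\section{Conclusions}

We have extended the null models for the correlations between weights and overlap from soft to hard constraints. For regular constraints on multilinks or $\nu$-multilinks, the parity conditions are sufficient for a realization, the entropy is given by Eq.~(\ref{main}), and exact realizations can be generated in polynomial time. Above a critical inverse multi participation ratio the weights condense on matchings. The scaling laws $Y\propto k^{-\xi}$ with $0<\xi<1$ fall in this phase, where the canonical entropy misses the leading part of the information carried by $Y$.

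Our results assume a fixed number of layers, growing degrees and bounded mean weights. In particular they do not cover a superlinear growth of the multistrengths with the multidegrees. This case and the construction of an exactly uniform sampler remain open.

\appendix

\section{Upper bound on the entropy}

Put $\hat\lambda_\ig=\lambda_\ig$ at the condensed sites and $\hat\lambda_\ig=1/B$ elsewhere. By (R2), $1/B\le\hat\lambda_\ig\le B$ and $\lambda_\ig a+z_\ig a^2\ge\hat\lambda_\ig a-K$ for all $a\ge0$. Hence, for $\vec a\ne\vec0$,
\begin{equation}
\pi_{ij}(\vec a)\le Kx_ix_j\exp\Big[-\sum_\gamma(\hat\lambda_\ig+\hat\lambda_\jg)a^\gamma\Big]\le Kx_ix_je^{-2|\vec a|/B}.
\label{tail}
\end{equation}

\subsection{Probability of an exact value of the constraints}

Fix the weights on a set $H$ of pairs. Let the other pairs be independent, with any distributions in which every switch state has probability at least $cx_ix_j$. We claim that
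\begin{equation}
{\rm Prob}({\bf F}_i={\bf C}_i\mbox{ for all }i)\le K^{N+|H|}\prod_i\kappa_i^{-d/2}.
\label{anti}
\end{equation}

Order the nodes so that $x_1\ge\cdots\ge x_N$. For $i=N,N-1,\ldots,1$ reveal the pairs $(i,j)$ with $j<i$, which completes the value of ${\bf F}_i$. Let $\mu_i=x_i\sum_{j<i}x_j$, and let $\mu_i'$ be the same sum without the $H_i$ pairs that belong to $H$.

Decompose the pairs revealed at step $i$ into skeleton and signs. By the Chernoff bound there are at least $c\mu_i'$ switches of every type, except with probability $de^{-c\mu_i'}$. Given the skeleton, the constraint at $i$ fixes the sum of the signs of each type, because the ${\bf b}_r$ are linearly independent. A sum of $n$ fair signs takes any value with probability at most $K(1+n)^{-1/2}$. The conditional probability of the constraint at $i$ is therefore at most $K(1+\mu_i')^{-d/2}$.

Since $\mu_i\le\mu_i'+H_i$, we have $1+\mu_i'\ge2^{-H_i}(1+\mu_i)$. By the ordering and $\kappa_i\le N$, we have $1+\mu_i\ge1+\kappa_i(i-1)/N\ge\kappa_ii/N$. Multiplying over $i$ and using $N!\ge(N/e)^N$ proves Eq.~(\ref{anti}).

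\subsection{Separation of the heavy pairs}

We separate the large weights and tilt the small ones, as is done for a single sum with stretched exponential tails \cite{Nagaev}. An entry $a_{ij}^\gamma$ is {\em heavy} if it exceeds $w/(4B^2)$ for a condensed site at one of its two ends. A pair is heavy if it has a heavy entry, and {\em light} otherwise. A heavy entry is at least $c(\log N)^{4/3}$, so the switch states are light.

Let $H$ denote the set of the heavy pairs together with their weight vectors, and let $u^H_\ig$ be their contribution to $u_\ig$. Let $P_H$ be the canonical probability that the heavy part is $H$ and that all the constraints hold. Then $e^{-\Omega}=\sum_HP_H$.

For fixed $H$ define
\begin{equation}
\tau_\ig=\frac{2B}{w_\ig}\,{\rm sign}(w_\ig^2-u_\ig^H),\qquad T_{ij}(\vec a)=\sum_\gamma(\tau_\ig+\tau_\jg)(a^\gamma)^2 ,
\end{equation}
with $\tau_\ig=0$ outside $\cC$. For a light pair $|T_{ij}|\le|\vec a|/B$. Since $1+T+T^2>0$ for all $T$, the inequality $e^{T_{ij}}1_{\rm light}\le1+T_{ij}+T_{ij}^2e^{|\vec a|/B}$ holds for every $\vec a$. With Eq.~(\ref{tail}) it gives
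\begin{equation}
E_{ij}\equiv\avg{e^{T_{ij}}1_{\rm light}}\le\exp\Big[\avg{T_{ij}}+Kx_ix_j\sum_\gamma(\tau_\ig^2+\tau_\jg^2)\Big].
\end{equation}
We have $|\avg{T_{ij}}|\le K$ and $\sum_{i<j}\avg{T_{ij}}=\sum_\cC\tau_\ig\avg{u_\ig}$. Therefore
\begin{equation}
\prod_{(i,j)\notin H}E_{ij}\le K^{|H|}\exp\Big[\sum_\cC\tau_\ig\avg{u_\ig}+KR\Big].
\end{equation}
On the event that defines $P_H$, condition (R3) and the inequality $|\tau_\ig|\,\|\bm\delta_i\|\le\kappa_i\tau_\ig^2+\|\bm\delta_i\|^2/\kappa_i$ give
\begin{equation}
\sum_{(i,j)\notin H}T_{ij}=\sum_\cC\tau_\ig(u_\ig-u_\ig^H)\ge\sum_\cC\Big[\tau_\ig\avg{u_\ig}+\frac{2B}{w_\ig}|w_\ig^2-u_\ig^H|\Big]-KR .
\end{equation}
We now change the distribution of the pairs outside $H$ to $\pi_{ij}e^{T_{ij}}1_{\rm light}/E_{ij}$. Equation (\ref{anti}) applies to these distributions, and we obtain
\begin{equation}
P_H\le e^{KR}\prod_i\kappa_i^{-d/2}\prod_{(i,j)\in H}\big[K\pi_{ij}(\vec a_{ij})\big]\,
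\exp\Big[-\sum_\cC\frac{2B}{w_\ig}|w_\ig^2-u_\ig^H|\Big].
\label{PH}
\end{equation}

\subsection{Cost of a single site}

Let $a_1\ge a_2\ge\cdots$ be the entries $a_{ij}^\gamma$ of the heavy pairs at node $i$, with ties broken by the label $j$ and with $a_1=0$ if there are none. Put $b=\sum_{n\ge2}a_n$. At a condensed site we call $a_1$ the {\em leading} entry and set $\phi_\ig=|a_1-w_\ig|+b$. At the other sites no entry is leading and $\phi_\ig=a_1+b$. Let $\Phi(H)=\sum_\ig\phi_\ig$.

At a condensed site let $t=\sqrt{u^H}$. From $a_1^2\le t^2\le a_1^2+a_1b$ we get $a_1\le t\le a_1+b/2$, and so $\phi\le|w-t|+3b/2$. Since $1/B\le\lambda\le B$,
\begin{equation}
\lambda(a_1+b)+\frac{2B}w|w^2-t^2|\ \ge\ \lambda t+\frac{\lambda b}2+2B|w-t|\ \ge\ \lambda w+\frac{\phi}{3B}.
\end{equation}
We insert Eq.~(\ref{tail}) in Eq.~(\ref{PH}) and collect the terms of each site. With $c_0=1/(9B)$ the result is
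\begin{equation}
P_H\le e^{KR}\,e^{-\sum_\cC\lambda_\ig w_\ig}\prod_i\kappa_i^{-d/2}\ e^{-3c_0\Phi(H)}\prod_{(i,j)\in H}(Kx_ix_j).
\label{PH2}
\end{equation}

\subsection{Sum over the heavy parts}

Charge the end $i$ of an entry $a_{ij}^\gamma$ of $H$ with $|a_{ij}^\gamma-w_\ig|$ if the entry is leading there, and with $a_{ij}^\gamma$ otherwise. Let $\Phi_{ij}$ be the total charge of the pair, so that $\Phi\ge\sum_{(i,j)\in H}\Phi_{ij}$. We use two lower bounds on $\Phi_{ij}$.

First, $\Phi_{ij}\ge\sum_\gamma\min(a_{ij}^\gamma,|a_{ij}^\gamma-w_\ig|)$, where $w_\ig=0$ outside $\cC$. One factor $e^{-c_0\Phi_{ij}}$ therefore bounds the sum over $\vec a_{ij}$ by a constant.

Second, call a heavy pair a {\em bond} if one of its entries is leading at both ends, and assign the bond to the first such channel $\gamma$. Then $\Phi_{ij}\ge|w_\ig-w_\jg|$, and the bonds assigned to $\gamma$ form a matching of its condensed sites. If a heavy pair is not a bond, its heavy entry is charged in full at one end, so $\Phi_{ij}\ge c(\log N)^{4/3}$. Using a second factor $e^{-c_0\Phi_{ij}}$, the sum over all the sets of such pairs is at most $(1+Ke^{-c(\log N)^{4/3}})^{N^2}\le2$.

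Let $\hat y_\ig=\max(1,y_\ig)$. Let $U(H)\ge1$ be the product of the $\hat y_\ig$ over the condensed sites that are not covered by a bond assigned to their channel. For a bond we have
\begin{equation}
x_ix_je^{-c_0|w_\ig-w_\jg|}\le\hat y_\ig\hat y_\jg J_{ij}^\gamma,\qquad J_{ij}^\gamma=\frac{e^{-c_0|w_\ig-w_\jg|}}{\sqrt{n_\ig n_\jg}} .
\end{equation}
If $n_p$ is the size of the bin with integer part $p$, then
\begin{equation}
\sum_{i<j}J_{ij}^\gamma\le K\sum_{p,p'}\sqrt{n_pn_{p'}}\,e^{-c_0|p-p'|}\le KN .
\end{equation}
The sum of $\prod KJ_{ij}^\gamma$ over the matchings is at most $\prod_{i<j}(1+KJ_{ij}^\gamma)\le e^{KN}$. Hence
\begin{equation}
\sum_HU(H)\,e^{-2c_0\Phi(H)}\prod_{(i,j)\in H}(Kx_ix_j)\le e^{KN}\prod_\cC\hat y_\ig .
\label{sumH}
\end{equation}

It remains to replace $\hat y$ by $y$. A site in the bin $p$ has $\kappa_i\ge\max(\bar\kappa/B,p)$, and $x_i=\kappa_i/X$. Therefore
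\begin{equation}
\sum_\cC\log\frac{\hat y_\ig}{y_\ig}\le\sum_\cC\frac1{x_i^2n_\ig}\le d\sum_{p\ge1}\frac{X^2}{\max(\bar\kappa/B,p)^2}\le KN .
\end{equation}
Combining this with Eqs.~(\ref{PH2}) and (\ref{sumH}) we find
\begin{equation}
\sum_HP_H\,U(H)\,e^{c_0\Phi(H)}\le e^{-\Omega_0+KR}.
\label{moment}
\end{equation}
In particular $\Omega\ge\Omega_0-KR$, which is the upper bound in Eq.~(\ref{main}).

\section{Analysis of the algorithm and lower bound on the entropy}

\subsection{The planted condensate}

If $\cC$ is empty this step is omitted. Otherwise $W\ge\log N$. In each channel reserve $12d$ sites of every group of (R4). Then reserve at most $6d$ more sites of every bin, so that the rest of the bin is either empty or of even size at least $6d$. In total $O(W)$ sites are reserved. Each channel will use at most three pairs at a node, so the pairs already used always form a graph of maximum degree less than $3d$.

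We first treat the reserved sites, channel by channel and deterministically. By the Hajnal--Szemer\'edi theorem, a graph of maximum degree less than $p$ can be partitioned, in polynomial time, into $p$ independent sets whose sizes differ by at most one \cite{KKMS}. We apply it to the graph of the used pairs on the $n\ge12d$ reserved sites of a group, with $p=\lfloor n/3\rfloor$. This gives sets of three or four sites that contain no used pair. In each set we solve Eq.~(\ref{clique}) with $e_i=w_\ig^2$, and we give the pair $(i,j)$ the vector $\vec v_\gamma(\lfloor\sqrt{q_{ij}}\rfloor+1)$.

We then match the rest of each bin. While $n>6d$ sites remain, we join the first of them to a uniformly chosen remaining site, avoiding the used pairs. There are at least $n-3d\ge n/2$ choices. On the last $6d$ sites the unused pairs have minimum degree at least $3d$, so by Dirac's theorem they contain a Hamilton cycle and hence a perfect matching. In a bin with $n'$ unreserved sites every outcome has probability at most $(3d)!/(n'/2)!\le K^{n'}(n')^{-n'/2}$. Replacing the numbers $n'$ by the full sizes of the bins costs a total factor $e^{KW\log N}$.

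Let $H_0$ be the resulting weighted graph and $\pi(H_0)=\prod_{(i,j)\in H_0}\pi_{ij}(\vec a_{ij})$. Since $z=0$ at the condensed sites, a matched pair has $\pi_{ij}\ge cx_ix_je^{-\lambda_\ig w_\ig-\lambda_\jg w_\jg}$. Each of the $O(W)$ clique pairs has $\pi_{ij}\ge e^{-KW}$, because $x_ix_j\ge c\bar\kappa/N$. Therefore
\begin{equation}
\frac{{\rm Prob}(H_0)}{\pi(H_0)}\le e^{K(N+W^2)}\prod_\cC\frac{e^{\lambda_\ig w_\ig}}{y_\ig}.
\label{H0}
\end{equation}
Moreover, the contribution of $H_0$ to ${\bf F}_i$ is $\sum_\gamma w_\ig^2{\bf e}_\gamma+O(\sum_\gamma w_\ig)$, where the sums run over the condensed sites of node $i$.

\subsection{The skeleton}

For a set $A$ of nodes write $\kappa(A)=\sum_{i\in A}\kappa_i$. The total over all the nodes is $X^2$. We accept the skeleton if every frozen pair has $|\vec a|\le3B\log N$ and, for every type $r$, the following three conditions hold.
\begin{itemize}
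\item[(i)] Node $i$ has at most $\kappa_i$ switches of type $r$, and there are at least $cX^2$ internal switches of type $r$.
\item[(ii)] At least $c\kappa(A)$ crossing switches of type $r$ leave every set $A$ with $\kappa(A)\le X^2/2$.
\item[(iii)] $|g_i^r|\le K\eta\kappa_i$ for all $i$, and $\sum_i(g_i^r)^2/\kappa_i\le KR$.
\end{itemize}
By Eq.~(\ref{tail}) a pair has $|\vec a|>3B\log N$ with probability $O(N^{-3})$. Condition (i) holds with probability $1-o(1)$ by the Chernoff bound.

For (ii), let $A_\pm$ be the sums of the $x_i$ over the nodes of $A$ on the two sides, so that $A_++A_-\le X/2$. The sum over a whole side is at least $(X-1)/2$. Allowing for the pairs of $H_0$, the expected number of crossing switches of type $r$ that leave $A$ is at least
\begin{equation}
\rho\Big[(A_++A_-)\frac{X-1}2-2A_+A_-\Big]-3d|A|\ \ge\ \frac\rho5\,\kappa(A).
\end{equation}
The Chernoff bound gives a failure probability $e^{-c|A|(\log N)^4}$, whose sum over all nonempty $A$ is $o(1)$.

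For (iii), note that $g_i^r$ is a constant plus a sum of independent terms, one for each pair at $i$. By (R3) and the contribution of $H_0$, its mean is $O(1+\|\bm\delta_i\|+\sum_\gamma w_\ig)$. By Eq.~(\ref{tail}), its variance is $O(\kappa_i)$. Markov's inequality gives the second part of (iii), for all the types, with probability at least $3/4$. Discarding the terms with $|\vec a|>3B\log N$ changes the mean by $o(1)$ and leaves terms of size $O((\log N)^2)$. By Bernstein's inequality their sum deviates from its mean by more than $\eta\kappa_i$ with probability at most $2e^{-c\eta^2(\log N)^2}$. This gives the first part of (iii). The skeleton is thus accepted with probability at least $1/2$.

\subsection{The internal signs}

Fix a type and drop the index $r$. If all the signs are $-1$, the vector ${\bf C}_i-{\bf F}_i$ lies in $\mathbb L$, and its sum over $i$ lies in $2\mathbb L$ by Eq.~(\ref{parity}). Its coordinates $l_i$ along ${\bf b}_r$ are therefore integers with an even sum, and $g_i$ equals $2l_i$ minus the number of switches at $i$.

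Let $n_\pm$ be the numbers of internal switches on the two sides, and let $n=n_++n_-$. The value required in step 3 is
\begin{equation}
I=\frac12\sum_i\epsilon_ig_i=\sum_i\epsilon_il_i-(n_+-n_-),
\end{equation}
which has the same parity as $n$. By (i) and (iii), $|I|\le K\eta n\le n/2$. By the Cauchy--Schwarz inequality, $I^2\le KX^2R\le KnR$. By Stirling's formula the fraction of the internal sign choices with this value is at least $e^{-KI^2/n}/(n+1)\ge e^{-KR}$.

Let $g_i'$ be $g_i$ minus the sum of the internal signs at $i$. Up to the factor $\epsilon_i$, this sum consists of at most $\kappa_i$ draws without replacement from a population of signs with mean $I/n$. Its mean is at most $\kappa_i|I|/n\le K\eta\kappa_i$ in absolute value, and its variance is at most $\kappa_i$. We also have $\sum_i\kappa_iI^2/n^2\le KR$. By the inequalities of Hoeffding \cite{Hoeffding} and Markov, the $g_i'$ satisfy (iii), with a larger $K$, with probability at least $1/2$. This is the acceptance test of step 3. By construction $\sum_i\epsilon_ig_i'=0$.

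\subsection{The crossing signs}

The crossing switches of the given type form a bipartite graph with degrees $D_i$, and $c\kappa_i\le D_i\le\kappa_i$ by (i) and (ii). The positive signs must form a subgraph with degrees $p_i=(D_i+g_i')/2$. These are integers with equal sums on the two sides, and for small $\eta$ they lie strictly between $0$ and $D_i$.

Gurvits proved (\cite{Gurvits}, Theorem 5.1, in the form given in \cite{BLP}) that in any bipartite graph the number of such subgraphs is at least
\begin{equation}
\prod_i\left[\binom{D_i}{p_i}\frac{p_i^{p_i}(D_i-p_i)^{D_i-p_i}}{D_i^{D_i}}\right]\ \inf_{\zeta_i>0}\frac{\prod_{(i,j)}(1+\zeta_i\zeta_j)}{\prod_i\zeta_i^{p_i}} ,
\end{equation}
where $(i,j)$ runs over the edges. Each bracket is at least $c/\sqrt{D_i}$ by Stirling's formula. Substituting $\zeta_i=e^{2\epsilon_ih_i}$, we find that the fraction of the crossing sign choices that solve Eq.~(\ref{signs}) is at least
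\begin{equation}
c^N\prod_i\kappa_i^{-1/2}\ \inf_{h}\exp\Big[\sum_{(i,j)}\log\cosh(h_i-h_j)-\sum_i\epsilon_ig_i'h_i\Big].
\label{cap}
\end{equation}

The exponent is unchanged by a common shift of the $h_i$. We can thus assume that the sets $\{h_i>0\}$ and $\{h_i<0\}$ both have $\kappa(A)\le X^2/2$. Let $\psi(t)=\min(t^2,|t|)$ and $\tilde\psi(t)={\rm sign}(t)\psi(t)$. Applying (ii) to the level sets of $\tilde\psi(h_i)$ and integrating over the level gives
\begin{equation}
c\sum_i\kappa_i\psi(h_i)\le\sum_{(i,j)}|\tilde\psi(h_i)-\tilde\psi(h_j)|\le2\sum_{(i,j)}(\bar h_i+\bar h_j)|h_i-h_j| ,
\end{equation}
where $\bar h_i=\min(|h_i|,1)$. For $0<\varepsilon\le1$ and all $t$ we have $\bar h_i|t|\le\varepsilon\psi(h_i)+\psi(t)/\varepsilon$. Taking $\varepsilon$ to be a small constant and using $D_i\le\kappa_i$, we obtain
\begin{equation}
\sum_{(i,j)}\psi(h_i-h_j)\ge c\sum_i\kappa_i\psi(h_i).
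\end{equation}
Since $\log\cosh t\ge\psi(t)/3$, the exponent in Eq.~(\ref{cap}) is at least $\sum_i[c_1\kappa_i\psi(h_i)-|g_i'h_i|]$, with a constant $c_1>0$ independent of $\eta$. For small $\eta$ we have $|g_i'|\le c_1\kappa_i$, and then each term is at least $-(g_i')^2/(4c_1\kappa_i)$. By (iii), the fraction of solutions is at least $e^{-KR}\prod_i\kappa_i^{-1/2}$. In particular solutions exist.

\subsection{Probability of the output}

Fix $H_0$ and an accepted skeleton with $n_s$ switches in total. By the last two subsections, every complete assignment of the signs is produced with probability at most $2^{-n_s}e^{KR}\prod_i\kappa_i^{d/2}$.

The output $\vec G$ determines $H_0$. Indeed the cliques are fixed, and the matched pairs are the only other pairs with $|\vec a|>3B\log N$. Before the acceptance test, the sum of ${\rm Prob}({\rm skeleton})\,2^{-n_s}$ over the skeletons compatible with $\vec G$ equals
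\begin{equation}
\prod_{(i,j)\notin H_0}\pi_{ij}(\vec a_{ij})=\frac{e^{-\cS}}{\pi(H_0)} .
\end{equation}
The test multiplies the probability of a skeleton by at most 2. Hence
\begin{equation}
Q(\vec G)\le e^{-\cS+KR}\,\frac{{\rm Prob}(H_0)}{\pi(H_0)}\prod_i\kappa_i^{d/2},
\end{equation}
and Eq.~(\ref{H0}) gives Eq.~(\ref{Q}). This completes the proof of Eq.~(\ref{main}).

\section{Localization of the weights}

The microcanonical probability of a heavy part $H$ is $P_He^{\Omega}$. By Eqs.~(\ref{main}) and (\ref{moment}), the microcanonical average of $Ue^{c_0\Phi}$ is at most $e^{KR}$. The same holds for $Q$, since $Q\le e^{KR}/\cN$. By Markov's inequality, $\Phi\le KR$ and $\log U\le KR$ with probability at least $1-e^{-R}$.

At a condensed site, either the largest entry exceeds $w_\ig/(4B^2)$ and equals $a_1$, or it lies between $a_1$ and $w_\ig$. In both cases its distance from $w_\ig$ is at most $\phi_\ig$. This proves the first bound in Eq.~(\ref{loc}).

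For the second bound, note that dominant entries are heavy. If a condensed site has no dominant link or more than one, then $\phi_\ig\ge w_\ig/2$, so these sites contribute at most $2\Phi$. Any other unpaired site $\ig$ has a single dominant entry $a=a_{ij}^\gamma>w_\ig/2$. There are two cases.
\begin{itemize}
\item The entry is not leading at $\jg$. Then it is charged in full there, and these sites contribute at most $2\Phi$.
\item The entry is leading at $\jg$. Since the two sites are not paired, either $a\le w_\jg/2$ or a second entry at $\jg$ exceeds $w_\jg/2$. Both alternatives give $\phi_\jg\ge a/2$. Each $\jg$ arises from at most one $i$, so these sites contribute at most $4\Phi$.
\end{itemize}
The second sum in Eq.~(\ref{loc}) is thus at most $8\Phi$.

Finally, two nodes that are paired in more than one channel form a bond, which is assigned to one channel only. Their two sites in another of these channels are not covered. Hence $\log U\ge2N_2\log y_{\min}$, which proves Eq.~(\ref{shared}).

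\section{The canonical ensemble with a cutoff}

Let $\bm\delta_i={\bf 0}$, and let $q_{ij}^\gamma$ be as in Section VI. The cutoffs $\Lambda_\gamma$ are of order $X^2\ge N$, and $q_{ij}^\gamma\le W^2\le X^2$. We construct marginals $\pi'_{ij}$ from $\pi_{ij}$ in three moves.

First, we move the exponentially small probability of the vectors beyond the cutoff to $\vec0$. Second, we move a probability $q_{ij}^\gamma/\Lambda_\gamma^2=O(X^{-2})$ from $\vec0$ to $\vec v_\gamma(\Lambda_\gamma)$. This affects $O(1)$ pairs at each node. It supplies the excess $w_\ig^2$ and leaves an error $O(1)$ in the average of each ${\bf F}_i$. Third, we expand these errors in the basis ${\bf b}_r$ and cancel them using Eq.~(\ref{clique}) with $n=N$. This moves a probability $O(1/N)$ between the switch states of every pair. These states keep a positive probability, because they start from at least $c\bar\kappa/N$.

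The product $P'$ of the new marginals has averages ${\bf C}_i$ and is positive on the finite set of the multiplexes allowed by the cutoff. The distribution $P_{\rm cut}$ of maximum entropy with these averages is therefore positive as well, and it has the canonical form.

We write the relative entropy of a pair as $\sum_{\vec a}[\pi'\log(\pi'/\pi)-\pi'+\pi]$. A switch state contributes at most $(\pi'-\pi)^2/\pi=O(1/N)$. Each of the $O(N)$ modified vectors $\vec v_\gamma(\Lambda_\gamma)$ contributes at most $\pi'\log(1/\pi)=O(1)$, because $z=0$ at both ends. The vectors beyond the cutoff contribute an exponentially small amount. Hence $D(P'\|P)\le KN$.

The entropy of any distribution with averages ${\bf C}_i$ equals $\cS$ minus its relative entropy with respect to $P$. It follows that
\begin{equation}
0\le\cS-\cS_{\rm cut}=D(P_{\rm cut}\|P)\le D(P'\|P)\le KN ,
\end{equation}
which is the first part of Eq.~(\ref{cut}). Let $L$ be the sum of the large weights in the second part. By Eq.~(\ref{tail}), $\avg{e^{L/(2B)}}\le(1+KN^{-3})^{N^2}\le2$. The Gibbs variational inequality then gives
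\begin{equation}
\frac{\avg{L}_{\rm cut}}{2B}\le D(P_{\rm cut}\|P)+\log2\le KN .
\end{equation}

\end{document}
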